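# One particle orbitals of many-body localized eigenstates at strong disorder: exact form and a saturating localization length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one particle orbitals (OPOs) of a many-body localized eigenstate are commonly regarded as approximate integrals of motion that shrink to single sites as the disorder strength $W$ grows. We determine their leading behavior for the disordered chain of interacting spinless fermions. If $\rho$ is the one particle density matrix, then $W^6(\rho-\rho^2)$ converges to an explicit random matrix with hopping of range four and no small parameter. This matrix governs a fraction $155/256$ of the OPOs. For lengths up to a small power of $W$, we prove that these OPOs are exponentially localized and that the distribution of their supports has a decay length that stays finite and nonzero as $W\to\infty$. At least $31/256$ of all OPOs never approach a site, the mean overlap between OPOs of different eigenstates does not approach one, and the OPO number operators are not approximately conserved. These last three statements also hold uniformly in the length for ground states (the overlap statement needs a second, excited state) and for excited states with short-range correlations.

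## I. Introduction

Many-body localization (MBL) [1] is usually described through quasi-local integrals of motion, or l-bits [2]. Because l-bits are hard to compute, Bera *et al.* [3,4] proposed to study the one particle density matrix (OPDM) of a single eigenstate. They found localized eigenvectors, the OPOs, with occupations near 0 and 1. They also observed that the orbitals depend on the eigenstate.

Villalonga, Yu, Luitz and Clark [5] extended these computations to $L=64$. They reported exponential decay of the OPOs, an exponential distribution of their supports, and large overlaps between OPOs of different eigenstates. They interpreted the OPOs as the one particle content of the l-bits and expected all overlaps to reach one at infinite disorder. Later work used OPOs as a Fock space basis [6] and studied $\mathrm{Tr}(\rho-\rho^2)$ as a measure of non-Gaussianity [7]. To our knowledge, the available results on the shape of the OPOs are numerical or heuristic.

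Rigorous work has concentrated on the unitary that diagonalizes the Hamiltonian. Following Imbrie [8], De Roeck, Giacomin, Huveneers and Prośniak [9] proved that it is quasi-local with a probability exponentially small in $L$, at a small rate. De Roeck, Hannani and Huveneers [10] treated all lengths in chains with random couplings, assuming limited level attraction. Such theorems do not determine the OPOs. The OPDM is nearly a projection, so its eigenvectors are selected by very small corrections.

That pair excitations lift this degeneracy is familiar in quantum chemistry [11]. Here we compute their effect in the disordered chain and control it as the system grows.

## II. Summary of results

In Sec. IV we define a matrix $J$ from the potential and the occupation pattern of an eigenstate. Theorem 1 in Sec. V shows that the rescaled $\rho-\rho^2$ converges to $J$.

In Sec. VI A we prove exponential localization of the OPOs governed by $J$, with exponential upper and lower bounds on the distribution of their supports. Section VI B shows that a positive fraction of the OPOs remain spread over several sites. Section VI C shows that the OPOs are neither common to all eigenstates nor approximately conserved. Section VI D gives the limiting distribution of the occupations.

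The longer proofs are in the appendices. The only substantial external input is Theorem 1 of Ref. [9], which is stated in Appendix C and is not needed for ground states.

## III. The model

On an open chain of $L$ sites, let

$$H=-\frac t2\sum_x(c_x^\dagger c_{x+1}+\mathrm{h.c.})+V\sum_x(\hat n_x-\tfrac12)(\hat n_{x+1}-\tfrac12)+W\sum_x h_x\hat n_x . \tag{1}$$

The $h_x$ are independent and uniform on $[-1,1]$, and $t,V\neq0$ are fixed. Reference [5] has $t=V=1$. We write $\varepsilon=1/W$ and $\mathsf H=H/W=H_0+\varepsilon H_1$, with $H_0=\sum_xh_x\hat n_x$.

The spectrum is almost surely simple, because its discriminant is a nonzero polynomial in $h$. Eigenstates are therefore real and have a definite particle number. "Spin operators" refer to the Jordan–Wigner representation. The constants $c,C>0$ never depend on $W$ or $L$.

## IV. One particle density matrix

For an eigenstate $\psi$, let $\rho_{xy}=\langle c_x^\dagger c_y\rangle$. The OPOs $\phi_k$ are an orthonormal eigenbasis of $\rho$, with occupations $n_k$. They also diagonalize

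$$K=\Big(\frac{4W^3}{Vt^2}\Big)^2(\rho-\rho^2),$$

whose eigenvalues we call $\lambda_k\geq0$. The *label* of $\psi$ is $\sigma_x=1$ if $\langle\hat n_x\rangle>1/2$, and $\sigma_x=0$ otherwise.

Put $s_b=\sigma_b-\sigma_{b+1}$ and $\Delta_b=h_{b+1}-h_b$. *Window* $b$ consists of the sites $b,\dots,b+3$. It is *active* if it lies in the chain and $s_bs_{b+2}\ne0$. Define

$$A_b=\frac1{\Delta_b\Delta_{b+2}\,(s_b\Delta_b+s_{b+2}\Delta_{b+2})} \tag{2}$$

for active windows, and $A_b=0$ otherwise. The symmetric matrix $J$ has the entries

$$J_{xx}=\sum_{b=x-3}^{x}A_b^2,\qquad J_{x,x+4}=-A_xA_{x+1}, \tag{3}$$

and no others. Its hopping is nonzero exactly when $\sigma$ alternates on $x,\dots,x+4$. It contains none of $t$, $V$, $W$.

A bond contained in no active window is a *cut*. The cuts divide the chain into *segments*, and $J$ is block diagonal over segments. Each block depends only on $h$ and $\sigma$ in its segment, and is homogeneous of degree $-6$ in $h$.

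If the $\sigma_x$ are independent fair bits, so are the $|s_b|$. Bond $x$ is a cut whenever $s_x=s_{x-1}s_{x+1}=0$, which has probability $3/8$. Testing every third bond gives

$$\mathbb P(R\text{ given consecutive bonds contain no cut})\le(5/8)^{R/3}. \tag{4}$$

## V. The strong-disorder limit

**Proposition 1.** *Fix $L$ and an $h$ for which $H_0$ is nondegenerate. The eigenstate that tends to $|\sigma\rangle$ as $\varepsilon\to0$ has $K=J+O(\varepsilon)$.*

The proof is in Appendix A. To pass to long chains, we call $\psi$ *short-range correlated at $x$ with radius $r\geq43$* if

$$|\langle AO\rangle-\langle A\rangle\langle O\rangle|\le W^{-14}\|A\|\|O\| \tag{5}$$

for all spin operators $A$ supported within distance 43 of $x$ and $O$ supported at distance greater than $r$ from $x$. The numbers 14 and 43 are not optimized. Let $e_x$ denote the site basis.

**Theorem 1.** *There is $\kappa>0$ such that the following hold for large $W$.*

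*(A) If $L\le W^\kappa$, then with probability at least $1-W^{-\kappa}$ every eigenstate satisfies $\|K-J\|\le W^{-1/2}$.*

*(B) For every $L$ and $x$, the ground state over all particle numbers satisfies $\|(K-J)e_x\|\le W^{-1/2}$ with probability at least $1-CW^{-1/20}$.*

*(C) Fix $r$. For every $L$ and $x$, outside an event of probability $C_rW^{-1/20}$, the bound in (B) holds for every eigenstate that is short-range correlated at $x$ with radius $r$.*

The proof is in Appendices B and C. We use the three parts in three corresponding *settings*.

- **(A)** $L\le W^\kappa$, and $\psi$ is drawn with weight proportional to $e^{-\beta E/W}$. The fixed real number $\beta$ sets the energy density.
- **(B)** $L$ is arbitrary and $\psi$ is the ground state. We put $\beta=\infty$.
- **(C)** $L$ is arbitrary and $\psi$ is drawn as in (A). We assume that for some $r$, Eq. (5) holds with probability tending to one as $W\to\infty$, uniformly in $x$ and $L$.

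Settings (A) and (B) involve no assumption. The assumption in (C) is a standard feature of MBL, but it is unproved for Eq. (1).

All limits below mean $W,L\to\infty$ within the setting. In (B) and (C), $L\to\infty$ may be taken first.

Let $\mathbb P_\beta$ be the law of independent pairs $(h_x,\sigma_x)$ with $\mathbb P_\beta(\sigma_x=1\mid h_x)=(1+e^{\beta h_x})^{-1}$. By symmetry the $\sigma_x$ are fair bits for every $\beta$.

**Lemma 1.** *In each setting, the law of $(h,\sigma)$ on a bounded number of sites approaches $\mathbb P_\beta$ in total variation. In (A) this holds on the whole chain. For every $F$ continuous on $[0,\infty]$, we have $\|F(K)e_x-F(J)e_x\|\to0$ in probability, uniformly in $x$.*

*Proof.* In (B), Appendix B gives $\sigma_x=\mathbf 1(h_x<0)$ with probability tending to one.

For finite $\beta$, delete the bonds touching the sites in question. If there are $m$ of them, Pinsker's inequality shows that the Gibbs state changes by $O(\sqrt{|\beta|m\varepsilon})$ in trace norm. After the deletion, the occupations of these sites have the law prescribed by $\mathbb P_\beta$. By Eq. (B3), measured occupations agree with the label with probability tending to one. In (A) we may take $m=L-1$.

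For $F(\lambda)=(\lambda-z)^{-1}$ with $z$ nonreal,

$$F(K)e_x-F(J)e_x=-(K-z)^{-1}(K-J)(J-z)^{-1}e_x .$$

The vector $(J-z)^{-1}e_x$ is bounded and lives on the segment of $x$, whose length is bounded in probability by Eq. (4). Theorem 1 now applies. Constants and resolvents span a dense set of functions $F$. ∎

## VI. Results

### A. Correlation length and support of the OPOs

Call an OPO *leading* if $\lambda_k\ge\theta:=W^{-1/20}$. As in Ref. [5], its *support* is the length of the shortest interval holding 90% of $|\phi_k|^2$. Let $p(R)$ be the expected number, per site, of leading OPOs with support greater than $R$.

**Theorem 2.** *In setting (A) there is $a>0$ with the following properties.*

*(i) With probability tending to one, each leading OPO satisfies $\|(J-\lambda_k)\phi_k\|\le W^{-1/2}$, and there is a segment $\Gamma$ such that*

$$|\phi_k(y)|\le W^{-1/4-aN(y)}\qquad(y\notin\Gamma).$$

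*Here $N(y)$ is the number of cuts between $y$ and $\Gamma$.*

*(ii) For all $R\geq1$,*

$$c^R\le\liminf p(R)\le\limsup p(R)\le(R+1)(5/8)^{R/3}.$$

The proof is in Appendix D. Two different lengths appear. Cuts have positive density, so the far tails decay over a length $O(1/\ln W)$. The cores do not shrink, and the decay length of the support distribution stays bounded away from zero.

The second effect survives at arbitrary $L$. The coupling constants of the OPO number operators $a_k^\dagger a_k$ are $f^k_{xy}=\phi_k(x)\phi_k(y)$. Put $Q(x,y)=\sum_k|f^k_{xy}|$.

**Theorem 3.** *In each setting, for $x$ in the bulk and $R=4n$ with $n\geq1$,*

$$\liminf\mathbb E\,Q(x,x+R)\ge2^{-7}\,36^{-R}.$$

*Proof.* Take $\beta\ge0$. For $\beta<0$, reverse the sign of $h$, which leaves $J$ unchanged.

Require that $\sigma$ alternate on $[x,x+R]$, that $(1-2\sigma_z)h_z\in[\frac12,1]$ there, and that $s=0$ on the next two bonds on either side. This event has $\mathbb P_\beta$-probability at least $8^{-R-1}/16$.

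On this event $[x,x+R]$ is a segment, its windows have $\frac1{16}\le|A_b|\le\frac12$, and its block of $J$ has norm at most $3/2$. For $F(\lambda)=\min(1,2\lambda/3)^n$, only the direct path contributes to $F(J)_{x,x+R}$. Hence $|F(J)_{x,x+R}|\ge384^{-n}$.

Since $0\le F\le 1$, we have $Q(x,y)\ge|F(K)_{xy}|$. Lemma 1 and $8^4\cdot384<36^4$ finish the proof. ∎

Reference [5] noted an unexplained kink in the support distribution at length four, at strong disorder and low energy. The range of the hopping in Eq. (3) is a natural candidate for its origin, though we have not tested this.

### B. Inverse participation ratio of the OPOs

Let $\mathrm{IPR}_k=\sum_x\phi_k(x)^4$.

**Theorem 4.** *In each setting,*

$$\lim_{\alpha\downarrow0}\ \liminf\ \frac1L\,\mathbb E\,\#\{k:\mathrm{IPR}_k\le1-\alpha\}\ \ge\ \frac{31}{256}.$$

*Proof.* Let $F(\lambda)=(1+\lambda)^{-1}$ and $v_x(K)=\|F(K)e_x\|^2-F(K)_{xx}^2$. If $\mathrm{IPR}_k>1-\alpha$, then $\phi_k(x)^2>1-\alpha$ for some $x$. Therefore

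$$v_x(K)\le\|(F(K)-F(\lambda_k))e_x\|^2\le\alpha.$$

For $\alpha<1/2$, different OPOs give different sites $x$. By Lemma 1, the expected fraction of such OPOs is asymptotically at most $\mathbb P_\beta(v_x(J)\le\alpha)$.

As $\alpha\downarrow0$, this tends to the probability that $e_x$ is an eigenvector of $J$. That happens exactly when $\sigma$ alternates on neither $[x-4,x]$ nor $[x,x+4]$. The probability is $(15/16)^2=225/256$. ∎

The bound is the same at every energy density and for every $V\neq0$, however small.

### C. OPOs at different energy densities

Write $\|O\|_2^2=2^{-L}\mathrm{Tr}\,O^\dagger O$ for many-body operators.

**Theorem 5.** *Let $\psi$ be drawn in any setting. Given $h$, draw $\psi'$ independently in setting (A) or (C), with parameter $\beta'$. Then*

$$\liminf\ \mathbb E\min_\pi\frac1L\sum_k\big(1-\langle\phi_k,\phi'_{\pi(k)}\rangle^2\big)>0,$$

*where $\pi$ runs over all matchings. Moreover, for $\psi$ alone in any setting,*

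$$\liminf\ \frac1{W^2L}\,\mathbb E\sum_k\|[H,a_k^\dagger a_k]\|_2^2>0 .$$

*Proof.* Put $F=(1+K)^{-1}$. For a symmetric matrix $G$ and any numbers $g_k$, the matrix $\tilde G=\sum_kg_k\phi_k\phi_k^T$ commutes with $F$. Since $\|F-\frac12\|\le\frac12$,

$$\sum_x\|[F,G]e_x\|^2\le\|G-\tilde G\|^2_{\rm HS}=\sum_k\|(G-g_k)\phi_k\|^2. \tag{6}$$

First take $G=(1+K')^{-1}$ and $g_k=(1+\lambda'_{\pi(k)})^{-1}$. Each term on the right is at most $1-\langle\phi_k,\phi'_{\pi(k)}\rangle^2$. By Lemma 1, we may replace $K,K'$ by $J,J'$ in each term on the left. Now consider the following event, which has positive probability:

- $|s|=(0,0,1,1,1,1,0,0)$ on the bonds $x-2,\dots,x+5$;
- among the bonds $x-4,\dots,x+4$, $s'$ is nonzero exactly on $x-3$ and $x-1$.

Both $J$ and $J'$ then preserve the span of $e_x$ and $e_{x+4}$. There $J$ has a nonzero off-diagonal entry, while $J'$ is diagonal with distinct entries. The commutator of their resolvents therefore does not annihilate $e_x$. This proves the first claim.

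Next take $G=\mathrm{diag}(h)$ and $g_k=\langle\phi_k,G\phi_k\rangle$. The terms on the right of Eq. (6) become the variances $w_k$ of $h$ in the orbitals. The same pattern for $s$ gives $\liminf L^{-1}\mathbb E\sum_kw_k>0$.

Since $H_0$ is quadratic, $\|[H_0,a_k^\dagger a_k]\|_2^2=w_k/2$. Also $\|[H_1,a_k]\|_2\le C$: the hopping contributes a bounded linear operator, and the interaction contributes the trace-orthogonal terms $-V\phi_k(x)(\hat n_{x-1}+\hat n_{x+1}-1)c_x$. Thus $\|[H,a_k^\dagger a_k]\|_2\ge W\sqrt{w_k/2}-C$, which proves the second claim. ∎

For comparison, the bare occupations obey $\|[H,\hat n_x]\|\le|t|$ at every $W$. In this averaged sense the OPOs are worse integrals of motion than the sites themselves. This is compatible with the large *most probable* overlap seen in Ref. [5], but it excludes convergence of all overlaps to one.

### D. Occupations of the OPOs

**Theorem 6.** *In each setting, the mean distribution of the $\lambda_k$ converges weakly to the $\mathbb P_\beta$-averaged spectral measure $\nu$ of $J$ at a bulk site. For every $\beta$, $\nu(\{0\})=101/256$. In setting (A), the expected fraction of leading OPOs tends to $155/256$.*

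*Proof.* The convergence follows from Lemma 1. To count the kernel, write

$$J=\sum_xq_xq_x^T+\sum_x(A_{x-2}^2+A_{x-1}^2)\,e_xe_x^T,\qquad q_x=A_xe_x-A_{x+1}e_{x+4}.$$

The event $J_{xx}=0$ means $s_x=0$ or $s_{x-2}=s_{x+2}=0$, together with the analogous independent condition on $s_{x-1}$. Its probability is $(5/8)^2=100/256$.

Now consider a connected component of $J$ with at least two sites. The vectors $q_x$ linking its sites leave one null vector, and that vector has no zero entry. It survives exactly when no other term touches the component. With three or more sites this is impossible, because an interior site has $A_{x-2}\neq0$. With two sites it requires the eight-bond pattern for $s$ used in Theorem 5, which has density $1/256$.

The last claim follows from $\|K-J\|\le W^{-1/2}$ and $\nu((0,2\theta))\to0$. ∎

Thus a fraction $155/256$ of the occupations differ from 0 or 1 by order $W^{-6}$. The measure $\nu$ has infinite mean, so there is no conflict with the slower decay of averages in Ref. [7].

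Table II of Ref. [4] (arXiv version 1) allows a check by hand on a ground state at $W=8$. Its holes on sites 2 and 4 belong to an isolated active window. Equation (3) gives $1.4\times10^{-8}$ for both occupations, and the table lists $1.530\times10^{-8}$ and $1.531\times10^{-8}$. Equation (3) also predicts that the occupation at site 10 is the sum of those at sites 9 and 13. The table gives $7.07$ against $4.05+3.09$, in units of $10^{-7}$, although these three values exceed the leading order by factors between two and three.

## VII. Conclusion

At strong disorder, the leading OPOs are selected by the matrix $J$, which records virtual pair excitations. They are exponentially localized, as found numerically in Ref. [5]. However, their supports have a nonvanishing decay length, their shapes depend on the eigenstate, and they do not converge to l-bits.

The results have three limitations. We have not determined the remaining fraction $101/256$ of the orbitals, which are selected at higher orders. The localization bounds of Theorem 2 require $L\le W^\kappa$, with $\kappa$ small and not optimized. For excited states at arbitrary $L$, Theorems 3–6 rely on the assumption in setting (C).

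## Appendix A: Proof of Proposition 1

**Hartree–Fock state.** For small $\varepsilon$ the Hartree–Fock iteration near $\mathrm{diag}(\sigma)$ is a contraction, because the mean field carries a factor $\varepsilon$. Let $\Phi$ be the resulting determinant, $P$ its OPDM, $u_y$ its real orbitals, and $d_y$ their annihilation operators. The off-diagonal mean field is $O(\varepsilon^2)$, so

$$u_y=e_y-\frac{\varepsilon t}2\sum_{z=y\pm1}\frac{e_z}{h_y-h_z}+O(\varepsilon^2).$$

By Brillouin's theorem, $(\mathsf H-\langle\mathsf H\rangle_\Phi)\Phi$ contains only double excitations. It equals

$$\varepsilon V\sum_x\sum_{a\ne a',\,i\ne i'}u_a(x)u_i(x)\,u_{a'}(x+1)u_{i'}(x+1)\;d_a^\dagger d_i\,d_{a'}^\dagger d_{i'}\Phi ,$$

where $a,a'$ are empty orbitals and $i,i'$ are occupied ones.

The product $u_a(x)u_i(x)$ is $O(\varepsilon)$, and it is $O(\varepsilon^2)$ unless $\{a,i\}=\{x,x\pm1\}$. All four indices are distinct. The leading terms therefore have $\{a,i\}=\{x-1,x\}$ and $\{a',i'\}=\{x+1,x+2\}$. With $X_b=d_b^\dagger d_{b+1}+\mathrm{h.c.}$ and $g=Vt^2/4$, the sum becomes

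$$-g\varepsilon^3\sum_{b\text{ active}}\frac{X_bX_{b+2}\Phi}{\Delta_b\Delta_{b+2}}+O(\varepsilon^4).$$

The excitation $X_bX_{b+2}$ costs the energy $s_b\Delta_b+s_{b+2}\Delta_{b+2}+O(\varepsilon)$. Hence $\Phi+g\varepsilon^3\chi$, with $\chi=\sum_bA_bX_bX_{b+2}\Phi$, solves the eigenvalue equation up to $O(\varepsilon^4)$. Nondegeneracy gives

$$\psi=\Phi+g\varepsilon^3\chi+O(\varepsilon^4).$$

**The OPDM.** A one-body operator cannot connect $\Phi$ with $\chi$, so $\rho-P=O(\varepsilon^4)$. We use the identity

$$\rho-\rho^2=(1-P)\rho(1-P)+P(1-\rho)P-(\rho-P)^2 .$$

The last term is $O(\varepsilon^8)$. In the basis $u_y$, the first two terms have the entries $\langle d_a^\dagger d_{a'}\rangle_\psi$ and $\langle d_{i'}d_i^\dagger\rangle_\psi$. Since $d_a\Phi=d_i^\dagger\Phi=0$, these equal $g^2\varepsilon^6$ times the same matrix elements in $\chi$, up to $O(\varepsilon^7)$.

A diagonal entry is the sum of $A_b^2$ over the windows containing that site.

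An off-diagonal entry needs two excited configurations that differ on exactly two sites. These must come from windows $x$ and $x+1$, so $\sigma$ alternates on $x,\dots,x+4$ and the entry joins $x$ to $x+4$. For the pattern $01010$, the transferred fermion passes one particle, which gives a minus sign. For $10101$ it passes two, and the minus sign comes from reordering $d_{i'}d_i^\dagger$. In both cases the entry is $-A_xA_{x+1}$.

Returning to the site basis costs $O(\varepsilon^7)$. ∎

## Appendix B: Proof of Theorem 1 (B) and (C)

Let $B$ be the set of sites within distance $\ell$ of $x$. Take $\ell=37$ in (B) and $\ell=r+26$ in (C). Constants may depend on $\ell$.

Let $\delta$ be the smaller of 1 and the least level spacing of $H_0$ on $B$. A union bound gives $\mathbb P(\delta<u)\le Cu$. We assume $\delta\ge W^{-1/20}$ and put $\eta=\varepsilon/\delta$.

**Local normal form.** We use a truncated Lie–Schwinger expansion [12] for the Hamiltonian $\mathsf H_B$ of the box. Let $U=\exp\sum_{k=1}^6\varepsilon^kS_k$.

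The order-$k$ coefficient of $U^\dagger\mathsf H_BU$ is $[H_0,S_k]+Y_k$, where $Y_k$ consists of nested commutators involving only lower orders. Let $D_k$ be the diagonal part of $Y_k$, and choose the off-diagonal, anti-Hermitian $S_k$ so that $[H_0,S_k]=D_k-Y_k$.

Solving this equation preserves supports and costs a factor $C/\delta$. By induction, $S_k$ and $D_k$ are sums of number-conserving terms on intervals of at most $k+1$ sites, with $\|S_k\|\le C\delta^{-k}$ and $\|D_k\|\le C\delta^{1-k}$. Taylor expansion gives two consequences.

First, for any operator $O$ and fixed $k$:

> (B1) Up to an error $C\eta^{k+1}\|O\|$, conjugation by $U$ or $U^\dagger$ enlarges the support of $O$ by at most $k$ sites.

This holds for spin supports and for fermionic supports.

Second, applying (B1) to the two bonds that leave $B$,

$$\mathsf H':=U^\dagger\mathsf HU=D+H_{\rm out}+O(\delta\eta^7). \tag{B2}$$

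Here $D=H_{0,B}+\sum_k\varepsilon^kD_k$ is diagonal and lies within $C\varepsilon$ of $H_{0,B}$. The operator $H_{\rm out}$ is even and acts trivially within distance $\ell-7$ of $x$.

**Polarization.** Let $\psi'=U^\dagger\psi$, and let $I$ be the set of sites within distance 30 of $x$. We claim that the projection $\Pi$ onto some configuration on $I$ satisfies

$$\|(1-\Pi)\psi'\|\le C\eta^7,\qquad\text{and hence}\qquad\|(1-\Pi)\psi\|\le C\eta. \tag{B3}$$

That configuration is then the label of $\psi$ on $I$.

*Ground state.* Let $y\in I$ have $h_y>0$. Then $[D,c_y]=-\omega_yc_y$ with a diagonal operator $\omega_y\ge\delta/2$, and $[H_{\rm out},c_y]=0$. Minimality of the energy gives

$$0\le\langle c_y\psi'|[\mathsf H',c_y]\psi'\rangle\le-\tfrac\delta2\|c_y\psi'\|^2+C\delta\eta^7\|c_y\psi'\|.$$

Thus $\|c_y\psi'\|\le C\eta^7$. For $h_y<0$, use $c_y^\dagger$ instead. This proves (B3).

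*Short-range correlated state.* Let $I'$ be the set of sites within distance $r+13$ of $x$. Write $\psi'=\sum_\tau|\tau\rangle\otimes v_\tau$, summing over configurations on $I'$.

For $\tau\ne\tau'$, let $O$ be $|\tau\rangle\langle\tau'|$ times the projection onto a configuration of the six sites on either side of $I'$. Then $[H_{\rm out},O]=0$ and $[D,O]=\omega O$, with a number $|\omega|\ge\delta/2$. Since $\langle[\mathsf H',O]\rangle_{\psi'}=0$, Eq. (B2) gives $|\langle O\rangle_{\psi'}|\le C\eta^7$. Summing over the surrounding configurations yields

$$|\langle v_\tau,v_{\tau'}\rangle|\le C\eta^7 .$$

Choose $\tau$ to maximize $\|v_\tau\|$, so that $\|v_\tau\|^2\ge2^{-|I'|}$. Let $\Pi$ project onto $\tau|_I$, and let $O'$ project onto $v_\tau$ on the complement of $I'$. Then

$$\langle O'\rangle_{\psi'}\ge2^{-|I'|},\qquad\langle(1-\Pi)O'\rangle_{\psi'}\le C\eta^{14}.$$

By Eq. (5) and (B1) with $k=13$, the connected correlation of $1-\Pi$ and $O'$ in $\psi'$ is at most $C\eta^{14}$. Hence $\langle1-\Pi\rangle_{\psi'}\le C\eta^{14}$, which is (B3).

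**Comparison with the box.** Let $|y-x|\le12$, and let $f$ be a unit vector. We evaluate $\langle c^\dagger(f)c_y\rangle_\psi$ using (B3) and (B1) with $k=6$, at a total cost $O(\eta^7)$.

If $f$ is supported at distance greater than 12 from $y$, the result is zero. Indeed, the transformed $c_y$ lowers the particle number on $[y-6,y+6]$, the transformed $c^\dagger(f)$ leaves it unchanged, and $\Pi$ fixes it.

If $f$ is supported within distance 12 of $y$, the transformed operator lives in $I$. Its expectation is then determined by $U$ and $\sigma|_I$.

The same evaluation applies to the eigenstate of $\mathsf H_B$ with label $\sigma|_B$, which equals $U|\sigma\rangle+O(\eta^7)$. Call its OPDM $\rho_B$. We obtain $\|(\rho-\rho_B)e_y\|\le C\eta^7$ for $|y-x|\le12$. Also, $\rho e_x$ is supported on these sites $y$ up to $O(\eta^7)$. Therefore

$$\|(\rho-\rho^2)e_x-(\rho_B-\rho_B^2)e_x\|\le C\eta^7 .$$

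By analytic perturbation theory, $\rho_B$ is analytic and bounded for complex $|\varepsilon|\le c\delta$. Proposition 1 identifies the Taylor polynomial of $\rho_B-\rho_B^2$ through order six, and Cauchy's estimate bounds the remainder by $C\eta^7$. Finally, $Je_x$ involves only the sites within distance 4 of $x$. Hence

$$\|(K-J)e_x\|\le C\varepsilon\delta^{-7}\le CW^{-13/20}. \tag{B4}$$

This proves (B) and (C). ∎

## Appendix C: Proof of Theorem 1 (A), and decay of the OPDM

We use the following case of Theorem 1 of Ref. [9].

> There are $\gamma_0,c,c'>0$ with this property. Consider $\sum_x\theta_xZ_x+\sum_I(\gamma/2)^{|I|}W_I$, where the $\theta_x$ are independent and uniform on $[0,1]$, the $W_I$ are fixed Hermitian operators on intervals $I$ with $\|W_I\|\le1$, and $\gamma<\gamma_0$. With probability at least $e^{-\gamma^{c'}L}$, a unitary $\mathcal U$ diagonalizes this operator in the $Z$ basis and is quasi-local. That is, for every $O$ supported on an interval, both $\mathcal UO\mathcal U^\dagger$ and $\mathcal U^\dagger O\mathcal U$ are sums $\sum_{n\geq0}O_n$, with $O_n$ supported within distance $n$ of the interval and $\|O_n\|\le\gamma^{cn}\|O\|$.

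Up to a constant, $\mathsf H+\sum_x\hat n_x$ has this form, with $\theta_x=(h_x+1)/2$ and $\gamma=CW^{-1/2}$. Its spectrum is almost surely simple and it has the same eigenvectors as $H$. So with probability at least $1-L\gamma^{c'}$, every eigenstate is $\psi=\mathcal U|\tau\rangle$ for a configuration $\tau$. Below, $\approx$ denotes an error $O(\gamma^{cn})$ for operators of bounded norm.

**Short-range correlations.** Let $A$ be supported on an interval $I$, and let $I_n$ be its $n$-neighborhood. Then

$$\mathcal U^\dagger(A-\langle A\rangle)\mathcal U|\tau\rangle\approx G|\tau\rangle,$$

where $G=|v\rangle\langle\tau_{I_n}|$ acts on $I_n$ and $v\perp|\tau_{I_n}\rangle$. In particular $\langle\tau|G=0$. For $O$ supported outside $I_{2n}$,

$$\langle O(A-\langle A\rangle)\rangle\approx\langle[O,\mathcal UG\mathcal U^\dagger]\rangle\approx0 .$$

A fixed large $n$ gives Eq. (5) at every site, for every eigenstate.

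Thus (B4) holds for all $x$ and all eigenstates, outside an event of probability $L\gamma^{c'}+CLW^{-1/20}$. Summing over columns gives $\|K-J\|\le C\sqrt L\,W^{-13/20}$. Any $\kappa<\min(c'/4,10^{-3})$ now proves (A). ∎

**Decay of the OPDM.** The Jordan–Wigner string requires a separate argument. Let $X=c_x^\dagger c_y$ with $y-x$ large. Let $m$ be the midpoint, $n=\lfloor(y-x)/5\rfloor$, and $\mathcal P=\prod_{z\le m}Z_z$. Then $\mathcal PX\mathcal P=-X$.

Since $\psi$ has definite parity, $\mathcal P\psi=\pm\prod_{z>m}Z_z\,\psi$. By quasi-locality, $\mathcal U^\dagger\mathcal P\psi$ therefore agrees with $|\tau\rangle$ both to the right of $m+n$ and to the left of $m-n$, up to the stated error. So $\mathcal U^\dagger\mathcal P\psi\approx G|\tau\rangle$ for a unitary $G$ on $[m-n,m+n]$.

Truncate $\mathcal UG\mathcal U^\dagger$ to an operator supported strictly between $x$ and $y$, and let $G'$ be its parity-even part. The states $\psi$ and $\mathcal P\psi$ have equal parity, so $G'\psi\approx\mathcal P\psi$ and $G'^\dagger\mathcal P\psi\approx\psi$. Also $[G',X]=0$. It follows that

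$$-\langle X\rangle=\langle\mathcal P\psi|X|\mathcal P\psi\rangle\approx\langle G'^\dagger\mathcal P\psi|X\psi\rangle\approx\langle X\rangle .$$

Hence $|\rho_{xy}|\le W^{-a_1(|x-y|-b_1)}$ for all $x,y$, with constants $a_1,b_1>0$.

Consequently $|K_{xy}|\le W^{-1-a_1|x-y|/2}$ beyond a fixed distance. At shorter distances we use Theorem 1 (A). For a sufficiently small $a>0$ this gives

$$\max_x\sum_y|(K-J)_{xy}|\,W^{a|x-y|}\le CW^{-2/5}. \tag{C1}$$

## Appendix D: Proof of Theorem 2

By Lemma 1 we may compute probabilities under $\mathbb P_\beta$.

**Separation of segments.** Let $m=\lfloor(\ln W)/100\rfloor$. By Eq. (4) and $\kappa<10^{-3}$, with probability tending to one no segment is longer than $m$.

Fix an interval of at most $m$ sites and an occupation pattern on it. Write its potential as $\varrho\hat h$, where $\varrho=\max|h_z|$. Then $\ln\varrho$ is independent of $\hat h$ and has density at most $m$. Each nonzero eigenvalue of the corresponding $J$ is $\varrho^{-6}$ times a function of $\hat h$.

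For two disjoint intervals with given patterns, the probability that two of their nonzero eigenvalues satisfy $|\ln(\lambda/\lambda')|<\theta$ is therefore at most $m^3\theta$. A union bound over intervals and patterns gives $CL^24^mm^3\theta\to0$. We discard this event.

**Proof of (i).** Let $\phi$ be a leading OPO with eigenvalue $\lambda$. The bound on $(J-\lambda)\phi$ is Theorem 1 (A). It shows that some segment $\Gamma$ has an eigenvalue within $W^{-1/2}$ of $\lambda$. By the separation just proved, the spectrum of every other segment is at distance at least $\theta^2/4$ from $\lambda$.

We use a Combes–Thomas weight [13], $M=\mathrm{diag}(W^{aN(y)})$ with $N=0$ on $\Gamma$. It is constant on segments, so it commutes with $J$. Since $|N(x)-N(y)|\le|x-y|$, Eq. (C1) gives $\|M(K-J)M^{-1}\|\le CW^{-2/5}$.

Let $\phi_{\rm out}$ be the part of $\phi$ outside $\Gamma$. Restricting $(J-\lambda)\phi=-(K-J)\phi$ to the complement of $\Gamma$ yields

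$$\|M\phi_{\rm out}\|\le CW^{1/10}W^{-2/5}\,(1+\|M\phi_{\rm out}\|).$$

Thus $\|M\phi_{\rm out}\|\le W^{-1/4}$ for large $W$, which proves (i).

**Upper bound in (ii).** A leading OPO with support greater than $R$ belongs to a segment longer than $R$. By orthonormality, a segment $\Gamma$ carries at most $(1+o(1))|\Gamma|$ such OPOs. By Eq. (4), the fraction of sites in these segments is at most $(R+1)(5/8)^{R/3}$.

**Lower bound in (ii).** We tune the two ends of a segment into resonance. As in Theorem 3, take $\beta\ge0$.

For $n\ge2$, let $\sigma$ alternate on $\Gamma=[x,x+4n+5]$ with $\sigma_x=1$, and let $s=0$ on the next two bonds on either side. Write $h_z=(1-2\sigma_z)y_z$, and choose the $y_z$ as follows:

- $y_z=\varrho\hat y_z$ on the first six sites, and $y_z=\varrho'\hat y_z$ on the last six;
- $\hat y_z=1$ on the first site of each group, and $|\hat y_z-1|\le\zeta$ on the others;
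- $\varrho'\in[\zeta,2\zeta]$ and $\varrho\in[\varrho'/2,2\varrho']$;
- $y_z\in[\frac12,1]$ on the remaining sites.

Here $\zeta$ is a small absolute constant.

The three windows inside the first group have $|A_b|=(1+O(\zeta))/(16\varrho^3)$. The same holds for the last group with $\varrho'$. All other windows have $|A_b|=O(1/\zeta)$. On the three occupied sites of the first group, up to a relative error $O(\zeta)$,

$$J=\frac1{256\varrho^6}\begin{pmatrix}1&0&\pm1\\0&3&0\\\pm1&0&2\end{pmatrix}.$$

The same holds for the last group with $\varrho'$. The top eigenvalue of the displayed matrix is 3, on the middle site, and the next is $(3+\sqrt5)/2<3$.

Let $u$ be the top eigenvector of $J$ on the occupied sites of $\Gamma$. For small $\zeta$, it has weight at least $0.99$ on $\{x+2,\,x+4n+2\}$. It belongs to the tridiagonal block on $x+2+4\mathbb Z$, and its eigenvalue exceeds those of the block on $x+4\mathbb Z$ by a fixed margin.

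That tridiagonal block has bounded entries, and its hoppings are bounded away from zero. Solutions of its recursion with first entry 1 have norm at least 1 and are $C^n$-Lipschitz in the eigenvalue. Distinct eigenvectors are orthogonal, so the level spacings are at least $C^{-n}$. Hence $\|\partial_\varrho u\|\le C^n$.

At $\varrho=\varrho'/2$ the vector $u$ is concentrated at the left end, and at $\varrho=2\varrho'$ at the right end. On an interval of $\varrho$ of length at least $C^{-n}$, it therefore has weight at least $1/3$ on each of the two sites. The entire event has probability at least $c^n$.

It remains to identify $u$ with an OPO. By (B3), $\|\rho-\mathrm{diag}(\sigma)\|\le C\sqrt L\,W^{-19/20}\to0$. Together with Theorem 1 (A), this gives an OPO with $n_k>1/2$ whose $\lambda_k$ lies within $2W^{-1/2}$ of the eigenvalue of $u$. By (i) and the separation of segments, this OPO concentrates on the occupied sites of $\Gamma$. There the eigenvalue of $u$ is isolated, so the OPO converges to $\pm u$.

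Its support exceeds $4n$. Thus $\liminf p(4n)\ge c^n$, and monotonicity of $p$ completes the proof. ∎
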